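# Swelling Kinetics of Bridged Layered Structures: Nonlinear Mesogels with Bending, Shear and Stretching

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how fast a stack of $M$ elastic lamellae absorbs solvent through its edge. In a linear model where the lamellae only bend, Chen, MacKintosh and Williams found a front moving as $t^{1/6}$ up to a crossover length proportional to $M^{1/2}$. We add the shear elasticity of the bridging chains and the stretching of the solid layers. We also allow a nonlinear, possibly nonconvex, swelling free energy and a concentration-dependent mobility. For this model we prove upper and lower bounds on the penetration depth and the uptake. They agree up to constant factors at all times, uniformly in $M$. Bridging changes the kinetics of thick samples: the front moves as $t^{1/4}$, and the crossover length grows as $M$ rather than $M^{1/2}$. For small swelling steps and inextensible layers we solve the edge problem exactly for every $M$.

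## I. Introduction

A lamellar $ABA$ triblock copolymer with solid $A$ domains does not fall apart in a good solvent for $B$, because some of the $B$ chains tie neighbouring $A$ layers together. The swollen material is called a mesogel [1]. If the solvent cannot cross the $A$ layers, it must enter at the edge and force the stack open. The rate of swelling then depends on the elasticity of the whole stack.

This problem was posed by Chen, MacKintosh and Williams (CMW) [2]. From the relaxation rates of a linearised model they inferred that the front moves as $t^{1/6}$ at first and as $t^{1/2}$ later. The crossover occurs at a depth $M^{1/2}L_1$, where $L_1$ is set by the bending of one layer. They assumed a quadratic free energy and a constant mobility, and did not solve the boundary value problem. Their energy also contains no resistance to shear, although this is just what the bridges supply.

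Later work on sixth-order diffusion has concentrated on a single plate over a viscous film, for which there are nonlinear spreading laws [3] and exact linear solutions [4]. Imbibition has been studied between two flexible sheets and in thin swelling porous layers [5]. Experiments on disordered lamellar surfactant gels show ordinary $t^{1/2}$ swelling [6]. To our knowledge, Ref. [2] has remained the most complete theory for an ordered stack.

In section II we set up a nonlinear model with bending, shear and stretching, and solve its linear, inextensible limit for one layer. In section III we obtain the swelling law of the nonlinear model for any number of layers. The crossover length is
$$L_M=\max\{M^{1/2}L_1,\;M\ell\},$$
where the shear length $\ell$ is of the order of the layer thickness. The law of CMW is thus proved beyond linear order for layers that slide freely, but it is replaced by a stronger cooperative effect in a thick bridged sample. We then compute the exact amplitudes of the linear theory. Section IV discusses the consequences and the limits of the model.

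## II. The model and the swelling of a single layer

The sample is a strip $0<x<2R$ wetted at both edges, and by symmetry we keep only $0<x<R$. It contains $M$ layers of $B$, each capped by an impermeable $A$ plate. Plate $0$ is a fixed substrate. The $B$ layers start with thickness $\bar h$, and may be dry or pre-swollen.

At $t=0$ the chemical potential at the edge is raised by $\Delta\mu$. In equilibrium this would thicken each layer by $\bar h\Delta\psi$. We set $S=\Delta\mu/\Delta\psi$ and $D=\mathcal M_0S$, where $\mathcal M_0$ is a typical mobility. We measure added solvent in units of $\bar h\Delta\psi$, changes of chemical potential in units of $\Delta\mu$, and energy per area in units of $S\Delta\psi^2$. We write $t$ for $Dt$, so that $t$ is a squared length.

Let plate $m$ rise by $\bar h\Delta\psi\,u_m(x)$ and move along $x$ by $\Delta\psi\,v_m(x)$, with $u_0=v_0=0$. For small slopes, the solvent added to layer $m$ and its shear are
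$$\psi_m=u_m-u_{m-1}+v_m',\qquad \theta_m=u_m'+(v_m-v_{m-1})/\bar h^2. \tag{1}$$
Here each $B$ layer is assigned the slope and area of the plate above it. The free energy is
$$F=\sum_{m=1}^M\int_0^R\Big[f(\psi_m)+\tfrac12L_1^4\,u_m''^2+\tfrac12\ell^2\gamma(\psi_m)\,\theta_m^2+\tfrac12Y\,v_m'^2\Big]dx. \tag{2}$$

The function $f$ is the swelling free energy with its tangent at the initial state subtracted. The bending constant $\kappa$ of a plate gives $L_1^4=\kappa\bar h^2/S$. The shear modulus per unit area of a $B$ layer is $g\gamma(\psi)$, and $\ell^2=g\bar h^2/S$. Finally, $Y$ is the stretching modulus of a plate in units of $S$, and $Y=\infty$ means $v_m\equiv0$. Shear couplings of this type are familiar from composite beams and smectic elastomers [7]. The model of CMW has $f=\psi^2/2$, $\ell=0$ and $Y=\infty$.

We can estimate $\ell$ from the Alexander–de Gennes energy used in Ref. [2]. It is the sum of $F_{\rm int}\propto h^{-5/4}$ and $F_{\rm str}\propto h^{7/4}$, so that $S=\frac{21}{4}F_{\rm str}$ near equilibrium. A shear $\vartheta$ at fixed concentration multiplies the squared length of a bridge by $1+\vartheta^2$. If a fraction $q$ of the chains are bridges, then $g=2qF_{\rm str}$ and $\ell^2=\frac{8}{21}q\bar h^2$. The value $q\approx0.4$ [8] gives $\ell\approx0.4\bar h$.

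The solvent that has passed the point $x$ in layer $m$ is $J_m(x,t)=\int_x^R\psi_m\,dx'$. We write
$$N(x,t)=\sum_mJ_m(x,t),\qquad U(t)=N(0,t),$$
so that $U$ is the total uptake. With a reduced mobility $\mathcal M(\psi)$, the dynamics is
$$\dot J_m=-\mathcal M(\psi_m)\,\mu_m',\qquad \mu_m(0,t)=1,\qquad J_m(x,0)=0. \tag{3}$$
The edge $x=0$ is free of forces and moments, and $u_m'=v_m=0$ at $x=R$.

Mechanical equilibrium means that $\delta F=\sum_m\int(\mu_m+\pi_m)\,\delta\psi_m\,dx$ for every virtual displacement. The contact pressure $\pi_m\ge0$ acts only where a layer is completely dry, and keeps its solvent content from becoming negative. We multiply Eq. (3) by $\delta J_m/\mathcal M$ and integrate by parts. This gives
$$\sum_m\int_0^R\frac{\dot J_m\,\delta J_m}{\mathcal M}\,dx+\delta F\ \ge\ \delta U\qquad\text{whenever all }\delta\psi_m\ge0. \tag{4}$$
The contact pressure does no work on the actual motion, so the same calculation gives the energy balance
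$$F+W=U,\qquad W(t)=\int_0^t\sum_m\int_0^R\frac{\dot J_m^2}{\mathcal M}\,dx\,dt'. \tag{5}$$
We do not study existence or uniqueness. The nonlinear results below hold for every solution obeying Eqs. (4) and (5).

We assume that there is a number $b\ge1$ such that, over the concentrations that occur,
$$f\ge0,\qquad \psi\le\tfrac12f(\psi)+b,\qquad f'(\psi)\le\tfrac12+bf(\psi), \tag{6}$$
$$b^{-1}\le\mathcal M\le b,\qquad b^{-1}\le\gamma\le b,\qquad \gamma'\le b. \tag{7}$$
Convexity is not required. Equation (6) holds with $b=1$ for $f=\psi^2/2$. It holds for some $b$ whenever $f$ is positive away from its minimum at $0$, grows faster than linearly, and has $f'/f$ bounded at large $\psi$. This includes the full Alexander–de Gennes energy. When $Y$ is finite we also assume
$$Y\ge1,\qquad \ell\le b\bar h,\qquad L_1\le b\,Y^{1/4}\bar h. \tag{8}$$
These conditions say that $A$ is stiffer than $B$, that $g\lesssim S$, and that the plates are not much thicker than the $B$ layers.

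**One layer.** Consider a small step applied to a pre-swollen layer, so that $f=\psi^2/2$ and $\mathcal M=\gamma=1$. Take $Y=R=\infty$, and write $\alpha=L_1^4$ and $\beta=\ell^2$. Then
$$\dot\psi=\mu'',\qquad \mu=\psi-\beta\psi''+\alpha\psi'''', \tag{9}$$
with $\mu=1$, $\psi''=0$ and $\alpha\psi'''=\beta\psi'$ at $x=0$.

The Laplace transform in time is $\hat\psi=\sum_{i=1}^3c_ir_i^2e^{-r_ix}$. The $r_i$ are the three roots with positive real part of $\alpha r^6-\beta r^4+r^2=p$. Coincident roots are covered by continuity. In terms of $s_j=\sum_ic_ir_i^j$, the boundary conditions are
$$s_0=p^{-2},\qquad s_4=0,\qquad \alpha s_5=\beta s_3.$$
The transformed uptake is $\hat U_1=s_1$. Since $\int x\hat\psi\,dx=s_0$, we also have the sum rule
$$\int_0^\infty x\,\psi\,dx=t. \tag{10}$$

Let $e_1,e_2,e_3$ be the elementary symmetric functions of the $r_i$. They are positive and satisfy
$$e_1^2-2e_2=\beta/\alpha,\qquad e_2^2-2e_1e_3=1/\alpha,\qquad e_3^2=p/\alpha.$$
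We use the recurrence $s_{j+3}=e_1s_{j+2}-e_2s_{j+1}+e_3s_j$ for $j=2,1,0$. Together with the boundary conditions it gives
$$e_3s_2=(e_1^2-e_2)s_3,\qquad e_3s_1=e_2s_2-e_1s_3,\qquad e_3s_0=s_3-e_1s_2+e_2s_1.$$
Eliminating $s_2$ and $s_3$, we find
$$\hat U_1(p;\alpha,\beta)=\frac{e_3}{p^2}\;\frac{1+\alpha e_1e_3+\beta e_2}{p+e_2+\beta/\alpha+\beta e_1e_3}. \tag{11}$$

Equation (9) can also be written $\dot J+\mathcal AJ=\delta(x)$, where $\mathcal A$ is the self-adjoint operator of the quadratic form $2F$. Hence $\dot U_1(t)=\int\dot J(x,t/2)^2dx$, and $U_1$ is increasing. Moreover $p\hat U_1=\langle\delta,(p+\mathcal A)^{-1}\delta\rangle$ can only increase when terms are dropped from $F$. Dropping both elastic terms gives $\hat U_1\le p^{-3/2}$.

For increasing $U$, Karamata's theorem [9] states that $\hat U\sim p^{-1-a}$ as $p\to\infty$ implies $U\sim t^a/\Gamma(1+a)$ as $t\to0$, and likewise with the limits exchanged. At large $p$ we have $(e_1,e_2,e_3)\simeq(2\rho,2\rho^2,\rho^3)$ with $\rho=(p/\alpha)^{1/6}$, so $\hat U_1\simeq2\rho/p^2$. At small $p$ we have $e_2\to\alpha^{-1/2}$, so $\hat U_1\simeq p^{-3/2}$. Thus
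$$U_1\simeq\frac{2\,t^{5/6}}{\Gamma(11/6)\,\alpha^{1/6}}\quad(t\to0),\qquad U_1\simeq2\sqrt{t/\pi}\quad(t\to\infty). \tag{12}$$

We shall also need the limit $\alpha\to0$. One root then diverges as $(\beta/\alpha)^{1/2}$, while the other two have product $(p/\beta)^{1/2}$ and sum of squares $1/\beta$. Equation (11) becomes
$$\hat U_1(p;0,\beta)=p^{-3/2}\,\frac{\sqrt{1+2z}}{1+z},\qquad z=\sqrt{\beta p}. \tag{13}$$

## III. The swelling of multilayers

We first estimate the answer by supposing that all layers swell by the same amount $\psi$ over a distance $L$. If they do so by lifting the plates, then $u_m=m\psi$, and the energy is of order $ML\psi^2k_0(L)$. Alternatively the plates can stretch, at a cost $ML\psi^2Y$. The softer mechanism sets the stiffness $k$:
$$k_0(L)=\max\Big\{1,\ \frac{M^2\ell^2}{L^2},\ \frac{M^2L_1^4}{L^4}\Big\},\qquad k(L)=\min\{Y,\,k_0(L)\}. \tag{14}$$
A unit chemical potential gives $\psi\sim1/k$, and the solvent supplied to each layer is $\psi L\sim t/L$. Hence $L^2\sim t\,k(L)$. Solving this equation and cutting it off at $R$, we define
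$$\boxed{\ \Lambda(t)=\min\Big\{R,\ (Yt)^{1/2},\ \max\big[t^{1/2},\,(M^2\ell^2t)^{1/4},\,(M^2L_1^4t)^{1/6}\big]\Big\}\ } \tag{15}$$
and $V(t)=M\min\{t/\Lambda,R\}$.

This estimate is not a derivation, since the layers do not swell equally and the dynamics is nonlinear. We now prove that it is correct. Let the penetration depth $X(t)$ be the smallest $x$ at which $N(x,t)=U/2$, so that half of the absorbed solvent lies within $X$ of the edge.

**Swelling law.** *Under assumptions (6)–(8), for all $t>0$,*
$$c\,V(t)\le U(t)\le C\,V(t),\qquad c\,\Lambda(t)\le X(t)\le C\,\Lambda(t). \tag{16}$$
*The positive constants $c$ and $C$ depend only on $b$. They are independent of $M$, $R$, $t$, $L_1$, $\ell$ and $Y$.*

Combining an energy balance with an interpolation inequality is an idea taken from the work of Kohn and Otto on coarsening [10]. Here we need an inequality that is uniform in $M$, and the lower bound will also use Eq. (4).

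In the proof, $c$ and $C$ may change from line to line, and $\|w\|^2=\sum_m\int w_m^2\,dx$. The function $k$ is nonincreasing. For $t\le R^2$, Eq. (15) gives
$$V=Mt/\Lambda,\qquad t\le\Lambda^2\le t\,k(\Lambda), \tag{17}$$
with equality on the right if $\Lambda<R$. For $t\ge R^2$ we have $\Lambda=R$ and $V=MR$. Finally, Eq. (5) and the Cauchy–Schwarz inequality give
$$F\le U,\qquad W\le U,\qquad \|J\|^2\le b\,t\,W. \tag{18}$$

**An inequality at the edge.** Fix $0<L\le R$, and a smooth function $\Theta(y)$ that equals $y^2/2$ near $y=0$ and vanishes for $y\ge1$. Count the layers from the top by $n=M+1-m$, and set
$$d_n=L\,(n/M)^{2/3},\qquad \Theta_m(x)=d_n^2\,\Theta(x/d_n),\qquad \chi_m=\Theta_m'',\qquad T_m=\Theta_m-\Theta_{m+1},$$
with $\Theta_m=0$ for $m>M$. The width $d_n$ shrinks towards the free surface because those layers have fewer plates to lift.

Treat $n$ as a continuous variable. Each derivative with respect to $n$ gives a function of the same form, divided by $n$. Hence the $j$th difference in $m$ of the $i$th $x$-derivative of $\Theta_m$ has square integral at most $Cd_n^{5-2i}n^{-2j}$, for $j\le2$. When $n\le j$ this follows directly from the triangle inequality. Summing over $n$, and using $\sum_{n\le M}n^{-2/3}\le3M^{1/3}$, we obtain
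$$\begin{gathered}\|\chi\|^2\le CML,\qquad \|\chi'\|^2\le CM/L,\\ \|T\|^2\le CL^5/M,\qquad \|T'\|^2\le CL^3/M,\qquad \|T_m-T_{m+1}\|^2\le CL^5/M^3.\end{gathered} \tag{19}$$

Let $0\le a\le R-L$. Since $\chi_m(0)=1$ and $\psi_m=-J_m'$, integration by parts gives
$$N(a)=P(a)-\sum_m\int_a^R\chi_m'(x-a)\,J_m\,dx,\qquad P(a)=\sum_m\int_a^R\chi_m(x-a)\,\psi_m\,dx. \tag{20}$$
We insert Eq. (1) into $P$ and sum by parts in $m$. Suppressing the shift by $a$,
$$P=\sum_m\int\big(T_m''u_m+\chi_mv_m'\big)\,dx.$$
Both $T_m$ and $T_m'$ vanish at the two ends of the interval. The first term can therefore be written in two ways:
$$\sum_m\int T_m''u_m=\sum_m\int T_mu_m''=-\sum_m\int\Big[T_m'\theta_m+\bar h^{-2}(T_m-T_{m+1})\,v_m'\Big].$$
Equations (2) and (19) now give
$$P(a)^2\le CF\cdot ML\left[\frac1Y+\min\Big\{\frac{L^4}{M^2L_1^4},\ \frac{L^2}{M^2\ell^2}+\frac1Y\Big(\frac{L}{M\bar h}\Big)^4\Big\}\right]. \tag{21}$$

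Suppose that $k(L)>1$. Then $k_0(L)$ equals either the bending term or the shear term of Eq. (14), and we choose the corresponding entry of the minimum. In the shear case $L<M\ell$, so $L\le bM\bar h$ when $Y$ is finite. In both cases
$$P(a)^2\le CF\,ML/k(L), \tag{22}$$
and hence $P(0)\le\frac12F+CML/k(L)$.

If $k(L)=1$, we instead use Eq. (20) with $a=0$ and $\chi_m=(1-x/L)_+$. Then $\|\chi'\|^2=M/L$, and Eq. (6) gives $P(0)\le\frac12F+bML$.

Combining either case with Eqs. (18) and (20), we arrive at
$$U\le\frac{CML}{k(L)}+C\Big(\frac{M\,t\,W}{L}\Big)^{1/2}\qquad\text{for every }0<L\le R. \tag{23}$$

**Upper bound on the uptake.** For $t\le R^2$, put $L=\Lambda$ in Eq. (23). By Eqs. (17) and (18), $U\le CV+C\sqrt{VU}$, and so $U\le CV$. For $t\ge R^2$, Eq. (6) gives $U\le\frac12F+bMR$, and so $U\le2bV$.

**Lower bound on the uptake.** We show that $W\ge cV$, which suffices because $U\ge W$. Since $W$ is nondecreasing and $V$ is constant for $t\ge R^2$, we may take $t\le R^2$. Put $\eta=W(t)/V(t)$, and suppose that $\eta\le1$.

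Apply Eq. (23) at any time $t'\le t$, with $L=\epsilon\Lambda(t)$ and $0<\epsilon\le1$. This gives $F(t')\le CV(\epsilon+\sqrt{\eta/\epsilon})$, where $V=V(t)$. Optimising over $\epsilon$, we find
$$F(t')\le C\eta^{1/3}V\qquad\text{for all }t'\le t. \tag{24}$$
Thus a stack that has dissipated little energy has also stored little. We show that such a stack could not balance the pressure of the reservoir.

Let $\Psi=t/\Lambda^2\le1$ and $\phi(x)=\Psi\,(1-x/\Lambda)_+^2$, so that $M\Psi\Lambda=V$. We choose a virtual displacement, independent of $t'$, as follows.

1. If $\Lambda=R$, take $\delta u_m=m\Psi$ and $\delta v_m=0$.
2. If $\Lambda<R$ and $k(\Lambda)=k_0(\Lambda)$, take $\delta u_m=m\phi$ and $\delta v_m=0$.
3. If $\Lambda<R$ and $k(\Lambda)=Y<k_0(\Lambda)$, take $\delta u_m=0$ and $\delta v_m=-(m/M)\int_x^R\phi\,dx'$.

In each case
$$0\le\delta\psi_m\le1,\qquad \delta U\ge V/6,\qquad \|\delta J\|^2\le M\Psi^2\Lambda^3=tV.$$
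We also claim that
$$Q\equiv L_1^4\|\delta u''\|^2+\ell^2\|\delta\theta\|^2+Y\|\delta v'\|^2\le CV.$$
In case 1, $Q=0$. In the other cases $\Psi k(\Lambda)=1$ by Eq. (17). In case 2, $Q\le CM\Psi^2\Lambda\,k_0(\Lambda)=CV$. In case 3, the stretching term is at most $YM\Psi^2\Lambda=V$, and the shear term is at most $V\ell^2\Lambda^2/(M^2\bar h^4)$. The inequality $k_0(\Lambda)>Y$ and Eq. (8) imply $\Lambda\le bM\bar h$, so the shear term is at most $b^4V$.

We now vary Eq. (2). We bound the terms containing $f'$ and $\gamma'$ by Eqs. (6) and (7), and the remaining terms by the Cauchy–Schwarz inequality:
$$\delta F\le\tfrac12\delta U+CF+C\sqrt{FQ}.$$
Next we average Eq. (4) over $0<t'<t$. Its first term contributes at most $t^{-1}(W\,b\,t\,\|\delta J\|^2)^{1/2}\le V\sqrt{b\eta}$. With Eq. (24) we obtain
$$\tfrac1{12}\le C\big(\eta^{1/2}+\eta^{1/3}+\eta^{1/6}\big).$$
Therefore $\eta\ge c$, as required.

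**The penetration depth.** On $[0,X]$ we have $N\ge U/2$. Hence
$$XU^2/4\le\int N^2dx\le M\|J\|^2\le bMtU.$$
For $t\le R^2$ this gives $X\le4bMt/U\le C\Lambda$. For $t\ge R^2$ we simply have $X\le R=\Lambda$.

For the lower bound we must show that $U-N(a)<U/2$ for all $a\le c\Lambda$. If $t\ge R^2$ or $k(\Lambda)=1$, then $V\ge M\Lambda$. Equations (5) and (6) give
$$U-N(a)\le\tfrac12F+bMa=\tfrac12U-\tfrac12W+bMa,$$
and the claim follows from $W\ge cV$.

Otherwise take $L=\epsilon\Lambda$ with $\epsilon\le\frac12$, and let $a\le L$. Then $k(L)>1$, and Eq. (22) gives $|P(0)|+|P(a)|\le C\epsilon^{1/2}V$. Each $\chi_m'$, extended by zero to negative arguments, is smooth. Therefore
$$\|\chi'-\chi'(\cdot-a)\|^2\le C\sum_nd_n^{-1}\min\{1,a^2/d_n^2\}\le Ca^{1/3}\sum_nd_n^{-4/3}\le C\Big(\frac aL\Big)^{1/3}\frac ML.$$
Subtracting Eq. (20) at $a$ from the same equation at $0$, and using Eq. (18), we find
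$$U-N(a)\le CV\big[\epsilon^{1/2}+\epsilon^{-1/2}(a/L)^{1/6}\big].$$
We choose first $\epsilon$ and then $a/L$ small. Since $U\ge cV$, the right side is then less than $U/2$. This completes the proof of Eq. (16).

**Exact amplitudes.** We return to the linear problem with $Y=R=\infty$, now for any $M$. Since $u_m=\sum_{l\le m}\psi_l$, the bending and shear energies involve the same matrix $K_{ll'}=M+1-\max(l,l')$. Its spectrum is given in Ref. [2], where it is credited to E. Guitter. The eigenvectors are $\sin n\omega_j$, and the eigenvalues are
$$\lambda_j=\frac1{4\sin^2(\omega_j/2)},\qquad \omega_j=\frac{(2j-1)\pi}{2M+1},\qquad j=1,\dots,M.$$

Each mode obeys Eq. (9) and its boundary conditions, with $\alpha=\lambda_jL_1^4$ and $\beta=\lambda_j\ell^2$. The reservoir acts equally on all layers. We have $\sum_n\sin n\omega_j=\frac12\cot(\omega_j/2)$ and $\sum_n\sin^2n\omega_j=(2M+1)/4$, so
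$$U(t)=\sum_{j=1}^Mw_j\,U_1(t;\lambda_jL_1^4,\lambda_j\ell^2),\qquad w_j=\frac{\cot^2(\omega_j/2)}{2M+1}. \tag{25}$$
The weights sum to $M$. By Eq. (10), the mean depth of the absorbed solvent is exactly $\bar x=Mt/U$. At late times $\bar x\simeq\frac12\sqrt{\pi t}$.

For large $M$ at fixed $j$,
$$\frac{w_j}{M}\to\frac{8}{\pi^2(2j-1)^2},\qquad \frac{\lambda_j}{M^2}\to\frac4{\pi^2(2j-1)^2}.$$
The bounds $w_j\le CM/j^2$ and $\lambda_j\ge cM^2/j^2$ allow us to take the limits below term by term.

First let $t\to0$ and then take $M$ large. Equations (12) and (25) give
$$U\simeq\frac{16\,(\pi/2)^{1/3}(1-2^{-5/3})\,\zeta(5/3)}{\pi^2\,\Gamma(11/6)}\Big(\frac M{L_1}\Big)^{2/3}t^{5/6},\qquad \bar x\simeq0.343\,(M^2L_1^4t)^{1/6}. \tag{26}$$
This asymptote meets the late-time one at $\bar x=0.21\,M^{1/2}L_1$, which fixes the prefactor of the CMW length when $\ell=0$.

Now let $\ell>0$, and take $M\to\infty$ at fixed $\tau=t/(M\ell)^2$. In units of $M\ell$, each mode has $\alpha=\lambda_jL_1^4/(M\ell)^4\to0$, so Eq. (13) applies. The bound $\hat U_1\le p^{-3/2}$ controls the sum, and convergence of Laplace transforms implies convergence of increasing functions at points of continuity of the limit [9]. Thus $U/(M^2\ell)$ tends to a function $\mathcal U(\tau)$ with no free parameters:
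$$\hat{\mathcal U}(p)=\frac{8}{\pi^2p^{3/2}}\sum_{j\ \rm odd}\frac{\sqrt{1+2z_j}}{j^2(1+z_j)},\qquad z_j=\frac{2\sqrt p}{\pi j}. \tag{27}$$
The ratio $\sqrt{1+2z}/(1+z)$ is bounded by $\sqrt{2/z}$ and is asymptotic to it at large $z$. For small $\tau$ we therefore obtain
$$U\simeq\frac{8\,(1-2^{-3/2})\,\zeta(3/2)}{\pi^{3/2}\,\Gamma(7/4)}\Big(\frac M\ell\Big)^{1/2}t^{3/4},\qquad \bar x\simeq0.379\,(M^2\ell^2t)^{1/4}. \tag{28}$$
This meets the late-time asymptote at $\bar x=0.16\,M\ell$.

## IV. Discussion

We have obtained the swelling law of a nonlinear lamellar stack at all times and for any number of layers. In a wide sample the regimes of Eq. (15) occur in the following order, although some may be absent.

| Main resistance | Penetration depth | Uptake |
|---|---|---|
| Stretching of the plates | $(Yt)^{1/2}$ | $M(t/Y)^{1/2}$ |
| Bending of the plates | $(M^2L_1^4t)^{1/6}$ | $(M/L_1)^{2/3}t^{5/6}$ |
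| Shear of the bridges | $(M^2\ell^2t)^{1/4}$ | $(M/\ell)^{1/2}t^{3/4}$ |
| Swelling free energy | $t^{1/2}$ | $Mt^{1/2}$ |

For stiff plates, $Y\gg1$, the last regime begins at $L_M=\max\{M^{1/2}L_1,M\ell\}$. Bridging controls this length once $M>(L_1/\ell)^2$. With $L_1\sim Y^{1/4}\bar h$ and $\ell\sim\bar h$, the threshold is of order $Y^{1/2}$, which is about $10^2$ layers for glassy plates with $Y\sim10^4$. Beyond it the crossover length is a fixed fraction of the sample thickness. The crossover time then grows as $M^2$, compared with $M$ in Ref. [2].

In such a sample the $t^{1/6}$ regime ends at the depth $L_1^2/\ell$, which does not grow with $M$. It disappears altogether for $M>Y^{1/2}(L_1/\ell)^2$. The anomaly to look for in a thick mesogel is therefore a $t^{1/4}$ front with $t^{3/4}$ uptake. In a narrow sample, with $R\ll L_M$, the solvent reaches the centre at $t\sim R^2/k(R)$. The uptake then grows as $Mt/R$ until it saturates. This is linear in time, like case II sorption in polymer glasses [11], but it needs no change of mobility.

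The lower bound on the mobility cannot be dropped. Consider one dry inextensible layer with $\mathcal M\le b\min(1,\psi)^\nu$, where $0<\nu\le1$. Let $U_*$ be the largest uptake up to time $t$. Hölder's inequality gives $\int\mathcal M\chi'^2dx\le CU_*^\nu L^{-1-\nu}$. Equations (5), (20) and (21) then give, with constants depending on $L_1$,
$$U_*\le C(U_*L^5)^{1/2}+C\big(t\,U_*^{1+\nu}L^{-1-\nu}\big)^{1/2}.$$
Choosing $L=cU_*^{1/5}$, we find $U\le Ct^{5/(6-4\nu)}$ at small times. This is slower than $t^{5/6}$. We have not proved a matching lower bound in this case.

Finally, Eq. (16) determines the nonlinear kinetics only up to constant factors, and the exact amplitudes refer to small steps. Our model also shares with Ref. [2] the assumption of small slopes, and it omits buckling and fracture. The typical slope at the crossover is $M\bar h\Delta\psi/L_M$. For freely sliding layers this grows as $M^{1/2}$, so the approximation fails in a thick enough stack. With bridges it is at most of order $\bar h\Delta\psi/\ell$, whatever the number of layers.
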